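\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LieG}{\mathfrak{g}}
\newcommand{\LieK}{\mathfrak{k}}
\newcommand{\LieA}{\mathfrak{a}}
\newcommand{\LieP}{\mathfrak{p}}
\newcommand{\LieT}{\mathfrak{t}}
\newcommand{\LieZ}{\mathfrak{z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Cr}{C^*_{\lambda}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
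\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[The Higson-Mackey Analogy for Reductive Lie Groups]{The Higson-Mackey Analogy for All \\ Almost Connected Reductive Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mackey's analogy between the tempered representations of a reductive group and the unitary representations of its motion group has been made into a bijection for linear groups of Harish-Chandra's class with abelian Cartan subgroups, and for finite extensions of complex semisimple groups. We construct the bijection for every Lie group with finitely many components and reductive Lie algebra. When the center of the derived group of the identity component has compact closure, we show that the bijection is continuous and is induced by a canonical embedding of group $C^*$-algebras, and that the associated continuous field is assembled from constant fields. For connected groups this condition is also necessary for continuity. Our methods include the action of the Casimir operator on tensor products with the adjoint representation, and an extension of Vogan's theorem on minimal $K$-types obtained by varying the central character.
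\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a Lie group that has finitely many connected components and a reductive Lie algebra $\LieG$. Given a Cartan decomposition $\LieG=\LieK\oplus\LieP$, one can deform $G$, through groups $G_t$ isomorphic to itself, into the motion group $G_0=K\ltimes\LieP$. Mackey \cite{Mac75} proposed that the tempered dual $\widehat G_\lambda$ and the unitary dual $\widehat{G_0}$ should be described by the same parameters. Connes \cite[Chapter 2, Section 10]{Con94} showed that, for compact $K$, the Baum-Connes conjecture with trivial coefficients amounts to the constancy of the $K$-theory of the continuous field $\{\Cr(G_t)\}$. That conjecture holds for all almost connected groups by work of Chabert, Echterhoff, and Nest \cite{CEN03}.

The representation theory behind it is known in less generality. Higson \cite{Hig08} found a bijection $\widehat G_\lambda\to\widehat{G_0}$ for connected complex semisimple groups, and showed that the field has a composition series whose subquotients are Morita equivalent to constant fields. Skukalek \cite{Sku15} carried this over to arbitrary finite extensions of such groups, and suggested doing the same for real groups. Afgoustidis \cite{Afg21,Afg19} treated linear groups in Harish-Chandra's class with abelian Cartan subgroups, such as the real points of connected reductive algebraic groups. In the linear setting, Afgoustidis and Aubert \cite{AA21} proved that the bijection is continuous. Clare, Higson, and Rom\'an \cite{CHR25}, following \cite{HR20}, used $R$-groups to construct an embedding $C^*(G_0)\to\Cr(G)$ that determines the field. Afgoustidis and Clare \cite{AC26} showed that this embedding is a stratified equivalence, and that the bijection maps each component of $\widehat G_\lambda$ homeomorphically onto its image. Gaudillot-Estrada \cite{GE26} has obtained algebraic counterparts. For disconnected groups, Ducloux \cite{Duc02} has given a different parametrization of the tempered dual, by the orbit method.

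This article removes the restrictions on $G$. We construct the bijection, which preserves minimal $K$-types and their multiplicities, with no assumption of linearity, no condition on the action of the component group, and no condition on the center (Theorem~\ref{bijection}). Whenever $K$ is compact we also obtain the embedding, the continuity of the bijection, and the constancy of the subquotients (Theorems~\ref{embedding}, \ref{subquotients}, and \ref{ktheory}). This case includes all finite covers and finite extensions of the groups mentioned above. The embedding involves no choices and is equivariant for automorphisms. For some groups with infinite center, $K$ cannot be taken compact. For connected groups of that kind we prove that the bijection is never continuous (Theorem~\ref{sharp}).

One cannot instead use a maximal compact subgroup in the last case, nor drop the assumption that $\LieG$ is reductive. For both the universal cover of $SL(2,\R)$ and the Heisenberg group the resulting motion group is $\R^3$, whereas the tempered dual is not Hausdorff and so admits no continuous injection into $\widehat{\R^3}$. The article is arranged as follows.

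Section 2 fixes notation and states the results that we use. The main ones are the Plancherel theorem for connected groups, Vogan's theorem on minimal $K$-types for connected semisimple groups with finite center, and the theorem of \cite{CEN03}.

In Section 3 we describe $\widehat G_\lambda$ by means of representations of Levi subgroups with real infinitesimal character. The key point is that an operator intertwining two of the induced representations of $G$ automatically intertwines the corresponding representations of $G_0$. This replaces the theory of intertwining integrals and $R$-groups.

In Section 4 we construct the embedding and identify the continuous field with its mapping cylinder. Following Bradd, Higson, and Yuncken \cite{BHY24}, we fiber the group $C^*$-algebras over $\LieP/K$. They define maps over the separate faces of a Weyl chamber, and in effect we show that these maps fit together.

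In Section 5 we extend Vogan's theorem to all of our groups and deduce the bijection. Central characters of infinite order are reached as limits of characters of finite order, and $K$-theory shows that no representation is missed. This is the only place where \cite{CEN03} is needed.

Finally, in Section 6 we compare the subquotients defined by minimal $K$-types and determine when the bijection is continuous.

\section{Results of Harish-Chandra, Wolf, and Vogan for Connected Groups}

We write $G^\circ$ for the identity component of $G$, and $\LieG=\LieZ\oplus\LieG'$ for the decomposition into center and derived algebra. The analytic subgroup with Lie algebra $\LieG'$ is $G'$. Representations are unitary unless the context says otherwise, and \emph{tempered} means weakly contained in the regular representation. An irreducible representation of $G$ restricts to a finite sum of conjugate irreducible representations of $G^\circ$, and it is tempered if and only if they are.

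\begin{defn}
A \emph{Cartan decomposition} of $G$ consists of a closed subgroup $K$, an $\Ad(K)$-invariant complement $\LieP$ of $\LieK$ with $[\LieP,\LieP]\subseteq\LieK$, and an $\Ad(G)$-invariant symmetric bilinear form $B$ on $\LieG$. We require that $\LieK\perp\LieP$, that $B$ be negative definite on $\LieK$ and positive definite on $\LieP$, and that $(k,Y)\mapsto k\exp Y$ be a diffeomorphism $K\times\LieP\to G$. The \emph{motion group} is $G_0=K\ltimes\LieP$.
\end{defn}

Every $G$ has one. Choose a Cartan decomposition $\LieK'\oplus\LieP'$ of $\LieG'$ and put $\LieP=\LieP'$ and $K=N_G(\LieP')$. For $B$ take the sum of the Killing form and a negative definite $G/G^\circ$-invariant form on $\LieZ$.

Suppose that the center of $G'$ has compact closure in $G$, for instance that it is finite. Then the analytic subgroup with Lie algebra $\LieK'$ has compact closure too. Hence $N_G(\LieP')$ is the semidirect product of a maximal compact subgroup of $G$ and a vector group $\exp\mathfrak v$ with $\mathfrak v\subseteq\LieZ$. Transferring $\mathfrak v$ to $\LieP$ makes $K$ compact and leaves $G_0$ unchanged. Conversely, $K$ always contains the center of $G'$. Thus \emph{$K$ can be chosen compact if and only if the center of $G'$ has compact closure.}

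We fix a Cartan decomposition, and assume that $K$ is compact only where we say so. The group $Z=K\cap Z(G^\circ)$ is cocompact in $K$, and $Z(G^\circ)=Z\times\exp(\LieZ\cap\LieP)$. If $G$ is connected and $\zeta$ is a character of $Z$, we form as in \cite{Wol74} the group
\[ G^\zeta=(G\times\T)/\{(z,\zeta(z)^{-1}) \mid z\in Z\}. \]
It has a Cartan decomposition with the same $\LieP$ and with compact $K$. The representations of $G$ in which $Z$ acts by $\zeta$ are the representations of $G^\zeta$ in which $\T$ acts by scalar multiplication.

Irreducible representations of $G$ are admissible \cite{HC53}. We write $m(\tau,\pi)$ for the multiplicity of $\tau\in\widehat K$ in $\pi$. An infinitesimal character is \emph{real} if it is represented by a weight in $i\LieT^*\oplus\LieA^*$, where $\LieT\oplus\LieA$ is a Cartan subalgebra with $\LieT\subseteq\LieK$ and $\LieA\subseteq\LieP$. This does not depend on the Cartan subalgebra \cite{Vog00}. In Afgoustidis's terminology, an irreducible tempered representation $\pi$ is \emph{tempiric} if its constituents under $G^\circ$ have real infinitesimal character. We then write $\|\pi\|$ for the common norm of these weights. Let $\cT(G)$ denote the set of classes of tempiric representations.

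Let $\{X_j\}$ and $\{Y_i\}$ be orthonormal bases of $\LieK$ and $\LieP$, and let $\varrho$ be a half sum of positive roots of $\LieG_\C$. The Casimir operator
\[ \Omega=\sum Y_i^2-\sum X_j^2+|\varrho|^2 \]
is $G$-invariant and acts by $B(\Lambda,\Lambda)$ in infinitesimal character $\Lambda$. Let $c_\tau$ be the scalar by which $|\varrho|^2-\sum X_j^2$ acts in $\tau$. If $\Omega$ acts by a scalar in $\pi$, and $v$ is a smooth unit vector of type $\tau$, then
\begin{equation}\label{casimir}
\sum\|\pi(Y_i)v\|^2=c_\tau-\pi(\Omega).
\end{equation}

The next theorem is due to Harish-Chandra when $G'$ has finite center, and to Wolf in general. It is part of the Plancherel theorem and the classification of the discrete series.

\begin{thm}\cite{HC76}, \cite[Sections 3--5]{Wol74}\label{plancherel}
Let $G$ be connected and $K$ compact. The regular representation is weakly contained in the family of representations $\Ind_{MAN}^G\delta\otimes e^{i\xi}\otimes1$, where $MAN$ runs through a finite set of cuspidal parabolic subgroups, $\delta$ through the discrete series of $M$, and $\xi$ through $\LieA^*$. The class of such a representation does not depend on $N$. Each $\delta$ is tempiric, and only finitely many $\delta$ have $\|\delta\|$ below a given bound.
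\end{thm}

Now let $\LieT$ be a Cartan subalgebra of $\LieK$. Fix positive roots for $\LieK$, with half sum $\varrho_c$. Given $\gamma\in i\LieT^*$, choose a positive system for the nonzero weights of $\LieT$ in $\LieG_\C$ that makes $\gamma+2\varrho_c$ dominant, and let $\varrho$ be its half sum, with multiplicities. Let $\Lambda(\gamma)$ be the point of the closed dominant chamber nearest to $\gamma+2\varrho_c-\varrho$. This is Vogan's parameter as described by Carmona, and it is independent of the choice \cite[Proposition 1.4, Corollary 2.4]{SV98}. The map $\Lambda$ is continuous and piecewise affine, and $\Lambda(\gamma)-\gamma$ is bounded.

\begin{defn}
The \emph{height} of $\tau\in\widehat K$ is $h(\tau)=|\Lambda(\gamma)|$, where $\gamma$ is any highest weight of $\tau|_{K^\circ}$. The \emph{minimal $K$-types} of a representation are its $K$-types of least height.

We say that $G$ has \emph{property (V)} if there is a bijection $\tau\mapsto V(\tau)$ from $\widehat K$ onto $\cT(G)$ such that $\|V(\tau)\|=h(\tau)$, the $K$-type $\tau$ occurs exactly once in $V(\tau)$, and all other $K$-types of $V(\tau)$ have greater height.
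\end{defn}

Such a bijection is unique, so it commutes with automorphisms preserving the Cartan decomposition.

\begin{thm}[Vogan]\label{vogan}
Every connected semisimple Lie group with finite center has property (V).
\end{thm}

This is usually quoted from \cite{Vog81} or \cite[Theorem 8.1]{Vog00}. Since \cite{Vog81} assumes linearity, we recall how the theorem is assembled from sources that do not. Call a $K$-type of a representation \emph{lowest} if it minimizes $|\gamma+2\varrho_c|$.

(i) By \cite[Theorems 1.1 and 1.2]{Vog79}, each $\tau$ is a lowest $K$-type, of multiplicity one, in a series $\Ind_{MAN}^G\delta\otimes e^{\xi}\otimes 1$, $\xi\in\LieA_\C^*$, with $\|\delta\|=h(\tau)$. The irreducible admissible representations having $\tau$ as a lowest $K$-type are the Langlands subquotients of this series that contain $\tau$. Only the one with $\xi=0$ is tempiric, and it is $V(\tau)$.

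(ii) The representation $V(\tau)$ has no other lowest $K$-type. This is part of Vogan's description of the $R$-group; see \cite{Vog79} and the account for connected groups in \cite{Del84}. A second derivation is indicated after Theorem~\ref{generalvogan}.

(iii) Let $\gamma$ and $\gamma'$ be the highest weights of a lowest $K$-type and of another $K$-type $\tau'$ of an irreducible representation, and put $\Lambda=\Lambda(\gamma)$ and $\Lambda'=\Lambda(\gamma')$. By \cite[Theorem 2.9]{SV98}, the representation is a subquotient of a module cohomologically induced from the parabolic subalgebra defined by $\Lambda$. Hence $\langle\gamma'-\gamma,\Lambda\rangle\geq0$, with equality only if $\tau'$ lies in the bottom layer \cite[Chapter V]{KV95}. Now $\gamma'+2\varrho_c-\Lambda'$ lies in the convex hull of the Weyl orbit of $\varrho$ \cite[Corollary 1.9]{SV98}. Taking $\varrho$ from the positive system chosen for $\gamma$, we get
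\[ \langle\Lambda',\Lambda\rangle\geq\langle\gamma'+2\varrho_c-\varrho,\Lambda\rangle=|\Lambda|^2+\langle\gamma'-\gamma,\Lambda\rangle. \]
Thus $|\Lambda'|>|\Lambda|$ unless $\Lambda'=\Lambda$ and $\tau'$ lies in the bottom layer. In that case $\tau'$ is lowest, by \cite[Proposition 2.6, Theorem 2.9(a),(b)]{SV98}.

Lastly, for $t\in(0,1]$ let $G_t$ be $K\times\LieP$ with the group law that makes $(k,Y)\mapsto k\exp(tY)$ an isomorphism onto $G$. The group laws and suitably normalized Haar measures are smooth on $\cG=K\times\LieP\times[0,1]$, the fiber at $0$ being $G_0$ \cite[Section 6.2]{Hig08}. For compact $K$, the algebra $\cC$ of sections of the continuous field is the completion of $C_c^\infty(\cG)$ in the norm $\sup_t\|f_t\|_{\Cr(G_t)}$.

\begin{thm}\cite{CEN03}, \cite[Chapter 2, Section 10, Proposition 9]{Con94}\label{ck}
If $K$ is compact, evaluation at $t=1$ induces an isomorphism $K_*(\cC)\to K_*(\Cr(G))$.
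\end{thm}

\section{Description of the Tempered Dual using the Casimir Operator}

We identify $\LieP$ with its dual by means of $B$ and write $k\nu$ for $\Ad(k)\nu$. For $\nu\in\LieP$, let $L_\nu=K_\nu\exp\LieP_\nu$ be the centralizer of $\nu$ in $G$, with the Cartan decomposition it inherits. Let $N_\nu$ be the exponential of the sum of the positive eigenspaces of $\ad\nu$, and put $P_\nu=L_\nu N_\nu$. Then $G=K\exp(\LieP_\nu)N_\nu$ diffeomorphically.

Fix a maximal abelian subspace $\LieA_0\subseteq\LieP$. It meets every $K$-orbit, and the group $W=N_K(\LieA_0)/Z_K(\LieA_0)$ is finite. For $\nu\in\LieA_0$, conjugacy of the maximal abelian subspaces of $\LieP_\nu$ gives $K_\nu=K_\nu^\circ N_{K_\nu}(\LieA_0)$. So $L_\nu$ and $P_\nu$ are determined by the signs of the restricted roots at $\nu$ and the stabilizer of $\nu$ in $W$. Consequently only finitely many pairs $(L_\nu,P_\nu)$ occur for $\nu\in\LieA_0$, and
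\begin{equation}\label{nested}
L_\eta\subseteq L_\nu\quad\text{and}\quad P_\eta\subseteq P_\nu
\end{equation}
for all $\eta\in\LieA_0$ sufficiently near $\nu$.

\begin{defn}
Let $\sigma$ be a representation of $L_\nu$, extended trivially to $N_\nu$, and let $\xi\in\LieP$ be fixed by $L_\nu$. Denote by $e^{i\xi}$ the character $k\exp(Y)n\mapsto e^{iB(\xi,Y)}$ of $P_\nu$, and also the character $(k,Y)\mapsto e^{iB(\xi,Y)}$ of $K_\nu\ltimes\LieP$. Define representations of $G_t$ by
\[ \pi^t_{\nu,\sigma,\xi}=\Ind_{P_\nu}^G\sigma\otimes e^{i\xi/t}\quad(t>0),\qquad \pi^0_{\nu,\sigma,\xi}=\Ind_{K_\nu\ltimes\LieP}^{G_0}\sigma|_{K_\nu}\otimes e^{i\xi}. \]
We realize all of them on the Hilbert space $H_{\nu,\sigma}=\Ind_{K_\nu}^KH_\sigma$. We abbreviate $\pi^t_{\nu,\sigma}=\pi^t_{\nu,\sigma,\nu}$ and $\pi_{\nu,\sigma}=\pi^1_{\nu,\sigma}$.
\end{defn}

The representation $\pi^0_{\nu,\mu}$ makes sense for any representation $\mu$ of $K_\nu$, and in it $Y\in\LieP$ acts as multiplication by $k\mapsto e^{iB(k\nu,Y)}$. By the Mackey machine \cite[Chapter 3]{Mac76}, $\widehat{G_0}$ is parametrized by the $K$-conjugacy classes of pairs $(\nu,\mu)$ with $\mu\in\widehat{K_\nu}$. Moreover, an operator intertwining $\pi^0_{\nu,\mu}$ with $\pi^0_{\nu',\mu'}$ is zero unless $\nu'\in K\nu$, and when $\nu'=\nu$ it is induced from a $K_\nu$-intertwining operator.

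We shall use three formal properties of induction. In each, the unitary identifications do not depend on $t$.
\begin{itemize}
\item[(I1)] Right translation identifies $\pi^t_{\nu,\sigma,\xi}$ with $\pi^t_{k\nu,k\cdot\sigma,k\xi}$ for $k\in K$.
\item[(I2)] Suppose that \eqref{nested} holds and $\sigma\in\cT(L_\eta)$. Then $\tilde\sigma=\Ind_{P_\eta\cap L_\nu}^{L_\nu}\sigma$ is a direct sum of tempiric representations of norm $\|\sigma\|$, and induction in stages identifies $\pi^t_{\eta,\sigma,\nu}$ with $\pi^t_{\nu,\tilde\sigma}$.
\item[(I3)] The restriction of $\pi^t_{\nu,\sigma}$ to $G_t^\circ$ is a direct sum, over $K^\circ\backslash K/K_\nu$, of representations of the same kind for $G^\circ$. Inducing such a representation from $G^\circ$ to $G$ amounts to inducing its parameter from $L_\nu\cap G^\circ$ to $L_\nu$.
\end{itemize}

\begin{prop}\label{intertwiners}
Let $\sigma\in\cT(L_\nu)$ and $\sigma'\in\cT(L_{\nu'})$. Every bounded operator $T$ intertwining $\pi_{\nu,\sigma}$ with $\pi_{\nu',\sigma'}$ also intertwines $\pi^0_{\nu,\sigma}$ with $\pi^0_{\nu',\sigma'}$. Consequently $T=0$ unless $\nu'\in K\nu$, and if $\nu'=\nu$ then $T$ is induced from an operator intertwining $\sigma$ with $\sigma'$.
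\end{prop}

\begin{proof}
Let $F=\LieG_\C$ be the adjoint representation. Give it the $K$-invariant inner product obtained from $B$ by changing sign on $\LieK$, so that $\ad Y$ is self-adjoint for $Y\in\LieP$. Let $F_c$ be the eigenspaces of $\ad\nu$. For each real $c$, the sum $F_{\geq c}$ of the $F_d$ with $d\geq c$ is $P_\nu$-invariant, and $N_\nu$ acts trivially on $F_{\geq c}/F_{>c}$.

Let $X$ be the space of $K$-finite vectors in $H_{\nu,\sigma}$. Let $E_c$ be the orthogonal projection in $H_{\nu,\sigma}\otimes F$ given by multiplication by the function whose value at $k$ is the spectral projection of $\ad(k\nu)$ for $[c,\infty)$. The tensor identity identifies $X\otimes F$ with the $(\LieG,K)$-module induced from $\sigma\otimes e^{i\nu}\otimes F$. Under it, $E_c(X\otimes F)$ is the submodule induced from $\sigma\otimes e^{i\nu}\otimes F_{\geq c}$.

On the subquotient induced from $\sigma\otimes e^{i\nu}\otimes F_c$, the operator $\Omega$ acts pointwise through the Casimir operator of $L_\nu$. By Kostant's theorem \cite{Kos75}, \cite[Theorem 7.133]{KV95}, the latter is annihilated by a polynomial whose roots have the form
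\[ B(\Lambda+\gamma+i\nu,\ \Lambda+\gamma+i\nu). \]
Here $\Lambda$ is an infinitesimal character occurring in $\sigma$ and $\gamma$ is a weight of $F_c$, and both are real. We have $\gamma(\nu)=c$. We also have $\Lambda(\nu)=0$, because $\nu$ is central in $L_\nu$ and acts in the unitary representation $\sigma$ by the real scalar $\Lambda(\nu)$. So every root has imaginary part $2c$.

It follows that $E_c(X\otimes F)$ is the sum of the generalized eigenspaces of $\Omega$ in $X\otimes F$ whose eigenvalues have imaginary part at least $2c$. The same holds for the projections $E'_c$ attached to $(\nu',\sigma')$. Since $T\otimes1$ commutes with $\Omega$, it maps the range of $E_c$ into the range of $E'_c$. Likewise $T^*\otimes1$ maps the range of $E'_c$ into the range of $E_c$. Hence
\[ (T\otimes1)E_c=E'_c(T\otimes1)E_c=E'_c(T\otimes1) \]
for all $c$, and $T\otimes1$ intertwines multiplication by $\ad(k\nu)$ with multiplication by $\ad(k\nu')$.

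The matrix entries of $\ad(k\nu)$ are the functions $B(k\nu,[x,y])$ with $x,y\in\LieG$. Thus $T$ intertwines the two actions of $\LieP\cap\LieG'\subseteq G_0$. For $Y\in\LieP\cap\LieZ$ we simply have $\pi^0_{\nu,\sigma}(Y)=\pi_{\nu,\sigma}(\exp Y)$. This proves the first assertion.

If $\nu'=\nu$, the Mackey machine now gives $(T\varphi)(k)=S\varphi(k)$ for an operator $S$. Evaluation at the identity maps the smooth vectors onto a dense subspace of $H_\sigma$. It is $L_\nu$-equivariant up to a character, which is the same for $\sigma$ and $\sigma'$. Therefore $S$ intertwines $\sigma$ with $\sigma'$.
\end{proof}

Three lemmas are needed to show that these representations exhaust the tempered dual.

\begin{lem}\label{center}
Let $\phi:G_1\to G_2$ be a homomorphism of connected Lie groups with reductive Lie algebras that induces an isomorphism $G_1/Z(G_1)\to G_2/Z(G_2)$. An irreducible representation $\pi$ of $G_2$ is tempered if and only if $\pi\circ\phi$ is.
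\end{lem}

\begin{proof}
Let $Q_j\subseteq G_j$ be the preimage of a minimal parabolic subgroup of the adjoint group. It is amenable and cocompact. We claim that an irreducible representation of $G_j$ is tempered if and only if it is contained in $\Ind_{Q_j}^{G_j}s$ for some irreducible $s$. Sufficiency follows from amenability. For necessity, note that $\Cr(G_j)$ is a subalgebra of $C(G_j/Q_j)\rtimes_\lambda G_j$. Each of its irreducible representations is contained in the restriction of an irreducible representation of the larger algebra \cite[2.10.2]{Dix77}, and the imprimitivity theorem applies.

If $\pi\subseteq\Ind s_2$, then $\pi\circ\phi\subseteq\Ind(s_2\circ\phi)$. Conversely, suppose that $\pi\circ\phi\subseteq\Ind s_1$ with $s_1$ irreducible, and let $\omega$ be the central character of $\pi$. Then $Z(G_1)$ acts in $s_1$ by $\omega\circ\phi$. So $s_2(\phi(q)z)=\omega(z)s_1(q)$ defines a representation of $Q_2=\phi(Q_1)Z(G_2)$, and $\pi\subseteq\Ind s_2$.
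\end{proof}

\begin{lem}\label{estimates}
Let $K$ be compact, and let $f\in C_c^\infty(\cG)$ be left and right $K$-finite. There is a constant $C$ such that the following hold for all $t\in[0,1]$, $\nu\in\LieP$, $\sigma\in\cT(L_\nu)$, and all $\xi,\xi'\in\LieP$ fixed by $L_\nu$.
\begin{enumerate}
\item $\|\pi^t_{\nu,\sigma,\xi}(f_t)-\pi^t_{\nu,\sigma,\xi'}(f_t)\|\leq C|\xi-\xi'|$.
\item The operator $\pi^t_{\nu,\sigma,\xi}(f_t)$ has norm at most $C(1+|\xi|^2)^{-1}$, and it is zero if $\|\sigma\|>C$.
\item The operator $\pi^t_{\nu,\sigma,\xi}(f_t)$ is a norm continuous function of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By (I1) we may take $\nu\in\LieA_0$, and so we may fix $L_\nu$ and $P_\nu$. For $Y\in\LieP$ and $t>0$, define $b_t(Y)\in\LieP_\nu$ by
\[ \exp(-tY)\in K\exp(-t\,b_t(Y))N_\nu. \]
This extends to a smooth function on $[0,1]\times\LieP$, with $b_0$ the orthogonal projection onto $\LieP_\nu$. For all $t\in[0,1]$, the definition of induction gives
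\[ [\pi^t_{\nu,\sigma,\xi}(k,Y)\varphi](u)=e^{iB(\xi,\,b_t(u^{-1}kY))}\,[\pi^1_{\nu,\sigma,0}(k\exp tY)\varphi](u),\qquad u\in K. \]
This proves (1). It also gives strong continuity in $t$, and (3) follows because the operators are supported in a fixed finite-dimensional subspace.

If the operator in (2) is nonzero, then $H_{\nu,\sigma}$ contains one of finitely many $K$-types determined by $f$. Applying \eqref{casimir} to $\pi^1_{\nu,\sigma,0}$ then bounds $\|\sigma\|$. In the enveloping algebra of $G_t$, the element $t^2\Omega$ is $\sum Y_i^2-t^2\sum X_j^2+t^2|\varrho|^2$. This defines a differential operator $D$ on $\cG$ that is smooth up to $t=0$, and
\[ \pi^t_{\nu,\sigma,\xi}((Df)_t)=(t^2\|\sigma\|^2-|\xi|^2)\,\pi^t_{\nu,\sigma,\xi}(f_t). \]
The $L^1$-norms of $f_t$ and $(Df)_t$ are bounded, so (2) follows.
\end{proof}

\begin{lem}\label{fibers}
Let $X$ be a locally compact Hausdorff space, and let $q_x:A\to\cB_x$, $x\in X$, be a jointly faithful family of surjective homomorphisms of $C^*$-algebras. Suppose that each function $x\mapsto\|q_x(a)\|$ is upper semicontinuous and vanishes at infinity.
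\begin{enumerate}
\item Every irreducible representation of $A$ factors through some $q_x$.
\item Suppose that this $x$ is always unique. Then the resulting map $\widehat A\to X$ is continuous. If $b_x\in\cB_x$, and the functions $x\mapsto\|b_x-q_x(a)\|$ are upper semicontinuous and vanish at infinity for all $a\in A$, then there is $b\in A$ with $q_x(b)=b_x$ for all $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S\subseteq X$ be closed, and let $\psi$ be a pure state vanishing on $\bigcap_{x\in S}\ker q_x$. It is a weak$^*$ limit of states factoring through maps $q_{x_i}$ with $x_i\in S$ \cite[3.4]{Dix77}. Since $\psi\neq0$, a subnet of $(x_i)$ converges to some $x\in S$. Then $|\psi(a)|\leq\|q_x(a)\|$ for all $a$, so the representation defined by $\psi$ factors through $q_x$. Taking $S=X$ proves (1), and arbitrary $S$ gives the continuity in (2).

By the Dauns-Hofmann theorem, $A$ is now a $C_0(X)$-module. Let $\varepsilon>0$. For each $x$ choose $a^x$ with $q_x(a^x)=b_x$. Then $\|b_y-q_y(a^x)\|<\varepsilon$ for $y$ near $x$. A partition of unity on the compact set where $\|b_x\|\geq\varepsilon$ produces $a\in A$ with $\|b_y-q_y(a)\|\leq\varepsilon$ for all $y$. Completeness of $A$ finishes the proof.
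\end{proof}

For linear groups the following description goes back to Harish-Chandra; see \cite{Vog00} and \cite[Theorem 2.4.2]{BHY24}.

\begin{thm}\label{dual}
The map $(\nu,\sigma)\mapsto\pi_{\nu,\sigma}$ is a bijection from the $K$-conjugacy classes of pairs with $\nu\in\LieP$ and $\sigma\in\cT(L_\nu)$ onto $\widehat G_\lambda$. If $K$ is compact, then each $K$-type occurs in only finitely many tempiric representations of $G$.
\end{thm}

\begin{proof}
The representations are tempered because $N_\nu$ is amenable. By Proposition~\ref{intertwiners} and (I1) they are irreducible, and two are equivalent exactly when their parameters are conjugate. Now let $\pi\in\widehat G_\lambda$.

Suppose first that $G$ is connected and $K$ is compact. The representations in Theorem~\ref{plancherel} have the form $\pi^1_{\eta,\delta\otimes1,\xi}$, with $L_\eta=MA$. By Lemma~\ref{estimates}, we may apply Lemma~\ref{fibers}(1) to the space of their parameters, a disjoint union of vector spaces. Since they represent $\Cr(G)$ by compact operators, $\pi$ is contained in one of them. After changing $N$ we may assume that $P_\eta\subseteq P_\xi$. Then (I2) shows that $\pi\cong\pi_{\xi,\sigma}$ for some $\sigma\in\cT(L_\xi)$. If $\pi$ is tempiric, then $\pi=\pi_{0,\pi}$ and so $\xi=0$. If it contains $\tau$, then $\|\delta\|^2\leq c_\tau$ by \eqref{casimir}. This leaves finitely many $\delta$, and finitely many $\pi$ for each.

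If $G$ is connected and $K$ is arbitrary, let $\zeta$ be the character by which $Z$ acts in $\pi$, and apply the previous case to $G^\zeta$. Lemma~\ref{center}, applied to $G$ and to the identity components of its Levi subgroups, transfers temperedness in both directions.

In general, $\pi$ is contained in the representation induced from one of its constituents under $G^\circ$. Both assertions then follow from the connected case and (I3).
\end{proof}

\section{Analysis of the Continuous Field}

In this section $K$ is compact. We compare the fibers of the field by letting them act on the common spaces $H_{\nu,\sigma}$.

\begin{lem}\label{semicontinuity}
Let $s,t\in[0,1]$, $a\in\Cr(G_s)$, and $b\in\Cr(G_t)$. The function
\[ \Delta(\nu)=\sup_{\sigma\in\cT(L_\nu)}\|\pi^s_{\nu,\sigma}(a)-\pi^t_{\nu,\sigma}(b)\| \]
on $\LieP$ is $K$-invariant, upper semicontinuous, and vanishes at infinity.
\end{lem}

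\begin{proof}
By density we may assume that $a$ and $b$ are restrictions of functions as in Lemma~\ref{estimates}. Invariance follows from (I1), and vanishing at infinity from Lemma~\ref{estimates}(2). Since $K$ is compact, it suffices to prove semicontinuity on $\LieA_0$.

Let $\eta$ be so near $\nu$ that \eqref{nested} holds, and let $\sigma\in\cT(L_\eta)$. By (I2), a single unitary operator carries $\pi^s_{\eta,\sigma,\nu}(a)-\pi^t_{\eta,\sigma,\nu}(b)$ to a direct sum of operators appearing in the definition of $\Delta(\nu)$. Lemma~\ref{estimates}(1) therefore gives $\Delta(\eta)\leq\Delta(\nu)+2C|\eta-\nu|$.
\end{proof}

\begin{prop}\label{comparison}
For each $s\in[0,1]$ there is a unique homomorphism $\beta_s:\Cr(G_s)\to\Cr(G)$ such that
\[ \pi_{\nu,\sigma}\circ\beta_s=\pi^s_{\nu,\sigma}\qquad\text{for all }\nu\in\LieP\text{ and }\sigma\in\cT(L_\nu). \]
It is an isomorphism if $s>0$. The map $\widehat G_\lambda\to\LieP/K$ sending $\pi_{\nu,\sigma}$ to $K\nu$ is continuous.
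\end{prop}

\begin{proof}
Choose a representative $\nu$ of each point of $X=\LieP/K$, and let
\[ \cB_\nu=\bigoplus_{\sigma\in\cT(L_\nu)}\cK(H_{\nu,\sigma}), \]
where $\cK$ denotes the compact operators. By Frobenius reciprocity and Theorem~\ref{dual} for $L_\nu$, each $K$-type has finite multiplicity in $\bigoplus_\sigma H_{\nu,\sigma}$. Hence $q^t_\nu=\bigoplus_\sigma\pi^t_{\nu,\sigma}$ maps $\Cr(G_t)$ into $\cB_\nu$ for every $t$. If $t>0$ it is surjective, since its summands are irreducible and pairwise inequivalent.

Let $t>0$. By Theorem~\ref{dual} and Lemma~\ref{semicontinuity}, the maps $q_\nu^t$ satisfy the hypotheses of Lemma~\ref{fibers}(2), and so does the family $(q^s_\nu(a))$ for each $a\in\Cr(G_s)$. We obtain the continuity assertion, and a unique homomorphism $\beta_{t,s}:\Cr(G_s)\to\Cr(G_t)$ with $q^t_\nu\circ\beta_{t,s}=q^s_\nu$. By (I1), this identity holds for all $\nu\in\LieP$. Put $\beta_s=\beta_{1,s}$. For $s>0$ its inverse is $\beta_{s,1}$.
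\end{proof}

We write $\alpha=\beta_0$. Since the restriction of $\pi^s_{\nu,\sigma}$ to $K$ is independent of $s$, each $\beta_s$ commutes with left and right multiplication by elements of $K$. For linear groups, an embedding that describes the field as below was first constructed in \cite{CHR25}.

\begin{thm}\label{embedding}
Let $K$ be compact. The homomorphism $\alpha:C^*(G_0)\to\Cr(G)$ is injective, and it is equivariant for all automorphisms of $G$ that preserve the Cartan decomposition. The map $f\mapsto(f_0,(\beta_t(f_t))_t)$ is an isomorphism from $\cC$ onto the mapping cylinder
\[ \{(a,b)\in C^*(G_0)\oplus C([0,1],\Cr(G))\mid b(0)=\alpha(a)\}. \]
\end{thm}

\begin{proof}
Equivariance follows from uniqueness. Every $\mu\in\widehat{K_\nu}$ occurs in $L^2(L_\nu)$, hence in an irreducible tempered representation $\pi_{\eta,\sigma'}$ of $L_\nu$. It then occurs in $\pi^1_{\eta,\sigma',0}$, and so by (I2) in some $\sigma\in\cT(L_\nu)$. Thus every irreducible representation $\pi^0_{\nu,\mu}$ of $G_0$ is contained in some $\pi_{\nu,\sigma}\circ\alpha$, and $\alpha$ is injective.

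Let $f$ be as in Lemma~\ref{estimates}. We have
\[ \|\beta_t(f_t)-\beta_s(f_s)\|=\sup_{\nu\in\LieA_0}\ \sup_{\sigma\in\cT(L_\nu)}\|\pi^t_{\nu,\sigma}(f_t)-\pi^s_{\nu,\sigma}(f_s)\|. \]
Only finitely many triples $(L_\nu,P_\nu,\sigma)$ contribute. For each of them, Lemma~\ref{estimates} shows that the norm on the right is uniformly small for large $\nu$, is equicontinuous in $\nu$, and tends to zero pointwise as $s\to t$. So $t\mapsto\beta_t(f_t)$ is continuous. By density the same holds for all $f\in\cC$.

The map into the cylinder is therefore defined, and it is isometric. Its image is a closed $C([0,1])$-submodule that surjects onto $C^*(G_0)$, and onto $\Cr(G)$ at each $t>0$. By a partition of unity argument the image contains $C_0((0,1],\Cr(G))$, and so it is the whole cylinder.
\end{proof}

In particular, evaluation at $0$ is a homotopy equivalence from $\cC$ to $C^*(G_0)$. Evaluation at any $t>0$ induces an isomorphism in $K$-theory if and only if $\alpha$ does.

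\section{Extension of the Bijections of Vogan and Higson}

When $K$ is compact, Theorem~\ref{dual} allows us to define the homomorphism of free abelian groups
\[ m_G:\Z[\widehat K]\to\Z[\cT(G)],\qquad m_G(\tau)=\sum_\sigma m(\tau,\sigma)\,\sigma. \]
If $G$ has property (V), then $m_G$ is unitriangular with respect to height, and hence bijective. The next proposition and its proof are adapted from \cite{BHY24}, where linear groups are treated.

\begin{prop}\label{multiplicity}
Let $G$ be connected, with $K$ compact and $\LieZ\cap\LieP=0$. If $L_\nu$ has property (V) for every $\nu\neq0$, then $m_G$ is bijective.
\end{prop}

\begin{proof}
Identify $\LieP/K$ with a closed Weyl chamber $X\subseteq\LieA_0$. Both $C^*(G_0)$ and $\Cr(G)$ are $C_0(X)$-algebras, and $\alpha$ is $C_0(X)$-linear. Since $G$ is connected, $L_\nu$ and $P_\nu$ are constant on each open face $S$ of $X$.

By Lemma~\ref{estimates}(1) and the surjectivity of $q^1_\nu$, the subquotient of $\Cr(G)$ over $S$ is $C_0(S,\cB_\nu)$, for any $\nu\in S$. Likewise the subquotient of $C^*(G_0)$ is $C_0(S,\cB^0_\nu)$, where $\cB_\nu^0=\bigoplus_{\mu\in\widehat{K_\nu}}\cK(H_{\nu,\mu})$. Between them $\alpha$ acts pointwise by the fixed homomorphism $\cB^0_\nu\to\cB_\nu$ obtained by decomposing each $\sigma$ under $K_\nu$. On $K_0$ this homomorphism is $m_{L_\nu}$, and the $K_1$ groups vanish.

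Each face is homeomorphic to a Euclidean space. So $\alpha$ induces an isomorphism in $K$-theory over every face other than $\{0\}$, and by the five lemma over $X\setminus\{0\}$. It does so over $X$ by Theorems~\ref{ck} and~\ref{embedding}. Hence it does so over $\{0\}$, where the induced map is $m_G$.
\end{proof}

We return to arbitrary $K$. Given a continuous homomorphism $\chi:K\to\R$ and $x\in\R$, we write $\tau+x$ for $\tau\otimes e^{ix\chi}$.

\begin{lem}\label{limits}
Let $G$ be connected, let $x_n\to0$, and let $\pi_n\in\cT(G)$ contain $\tau+x_n$. After passing to a subsequence, the $\pi_n$ converge to some $\pi\in\cT(G)$ that contains $\tau$ and satisfies
\[ \|\pi\|=\lim\|\pi_n\|,\qquad m(\tau',\pi)\leq\liminf m(\tau'+x_n,\pi_n)\quad\text{for all }\tau'\in\widehat K. \]
\end{lem}

\begin{proof}
Let $v_n$ be a unit vector of type $\tau+x_n$. By \eqref{casimir}, the numbers $\|\pi_n\|$ are bounded, and so are the numbers $\|\pi_n(X)v_n\|$ for each $X\in\LieG$. We may therefore assume that the infinitesimal characters converge, and that the functions $\langle\pi_n(g)v_n,v_n\rangle$ converge uniformly on compact sets. Their limit is $\langle\Pi(g)v,v\rangle$ for a representation $\Pi$ with cyclic vector $v$. This representation is tempered, it has the limiting infinitesimal character, and $Z$ acts in it as in $\tau$.

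Let $\tau'$ agree with $\tau$ on $Z$. The isotypic projection $p_{\tau'}$ is an integral over the compact group $K/Z$. So the Gram matrix of any finite set of vectors $p_{\tau'}\Pi(g_i)v$ is the limit of the Gram matrices of the vectors $p_{\tau'+x_n}\pi_n(g_i)v_n$. This gives the multiplicity bound for $\Pi$, and shows that $v$ has type $\tau$. Having an infinitesimal character and a $K$-finite cyclic vector, $\Pi$ is admissible \cite{HC53}. Take for $\pi$ an irreducible summand containing $\tau$.
\end{proof}

\begin{thm}\label{generalvogan}
Every Lie group with finitely many connected components and reductive Lie algebra has property (V).
\end{thm}

\begin{proof}
We argue by induction on $\dim\LieG'$.

\emph{Step 1: Reduction to connected groups.} As in \cite[Proposition 3.4]{Sku15}, the point is that the minimal $K^\circ$-type has multiplicity one. Suppose that $G^\circ$ has property (V). For $\tau\in\widehat{K^\circ}$, put $I=\Ind_{G^\circ}^GV(\tau)$. The $K$-types of least height in $I$ span the subspace $E=\Ind_{K^\circ}^K\tau$, which generates $I$. So restriction to $E$ is an injective $*$-homomorphism
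\[ \End_G(I)\to\End_K(E). \]
The dimensions of these algebras are the orders of the stabilizers of $V(\tau)$ and of $\tau$ in $G/G^\circ=K/K^\circ$. These stabilizers coincide, because $V$ is equivariant. The homomorphism is therefore an isomorphism.

Hence passing to the subspace of least height is a bijection from the classes of irreducible summands of $I$ to those of $E$. Every member of $\cT(G)$, and every member of $\widehat K$, arises in this way from exactly one $K$-orbit of $\tau$. So $G$ has property (V).

\emph{Step 2: Reduction to simple groups.} Let $G$ be connected, and let $\tilde G$ be the universal cover of $G'$. By Lemma~\ref{center}, a tempiric representation of $G$ amounts to a tempiric representation of $\tilde G$ and a character $\omega$ of $Z$ that agree on the center of $\tilde G$. The $K$-types are described in the same way. In passing from $\tilde G$ to $G$, the squares of both norm and height increase by $|d\omega|^2$. So it suffices to treat $\tilde G$.

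The tempiric representations and the $K$-types of $\tilde G$ are tensor products over its simple factors, and squared norms and heights add. We may thus assume that $G$ is simple and simply connected and, after scaling, that $B$ is the Killing form.

Property (V) may be checked for each character $\zeta$ of the center $Z$ separately. Write $\widehat K_\zeta$ and $\cT_\zeta$ for the corresponding subsets of $\widehat K$ and $\cT(G)$. If $\zeta$ has finite order, we apply Theorem~\ref{vogan} to $G/\ker\zeta$ and use Lemma~\ref{center}.

\emph{Step 3: Characters of infinite order.} Now $Z$ is infinite. So $\LieT$ is a Cartan subalgebra of $\LieG$, and $K$ is the product of a compact semisimple group with $\R$. Call a weight \emph{rational} if it lies in the $\Q$-span of the roots. Since $Z$ is the exponential of the lattice on which all roots take values in $2\pi i\Z$, a $K$-type has central character of finite order exactly when its highest weight is rational. Choose $\chi:K\to\R$ so that $\gamma_0=i\,d\chi$ is rational and nonzero. There is an irrational number $y$ such that every highest weight in $\widehat K_\zeta$ is the sum of $y\gamma_0$ and a rational weight.

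The space $i\LieT^*$ is covered by finitely many rational polyhedra on each of which $\Lambda$ is a rational affine map. The line through a rational weight in the direction $\gamma_0$ passes from one polyhedron to another only at rational parameters. Hence, for $\tau,\tau'\in\widehat K_\zeta$, there is a polynomial $R$ with rational coefficients and degree at most two such that
\begin{equation}\label{quadratic}
h(\tau'+x)^2-h(\tau+x)^2=R(y+x)\qquad\text{for all $x$ near $0$}.
\end{equation}
Write $\tau\prec_\pm\tau'$ if this quantity is positive for all small $x$ with $\pm x>0$. These are strict partial orders. Each implies $h(\tau)\leq h(\tau')$, so every element has finitely many predecessors.

Choose $x_n\to0$ with $\pm x_n>0$ and $y+x_n\in\Q$. Step 2 provides the representations $V(\tau+x_n)$, and Lemma~\ref{limits} yields a limit $V_\pm(\tau)\in\cT_\zeta$. It has norm $h(\tau)$ and contains $\tau$ exactly once. If $\tau'$ is any other of its $K$-types, then $R(y+x_n)>0$ for infinitely many $n$, so $\tau\prec_\pm\tau'$. In particular, the maps $V_\pm:\widehat K_\zeta\to\cT_\zeta$ are injective.

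They are also surjective. By the induction hypothesis, Proposition~\ref{multiplicity} applies to $G^\zeta$. Together with Lemma~\ref{center}, it shows that the multiplicity map $\Z[\widehat K_\zeta]\to\Z[\cT_\zeta]$ is onto. Let $\sigma\in\cT_\zeta$ be the image of $\sum n_{\tau'}\tau'$, and let $\tau$ be $\prec_\pm$-maximal among the $K$-types with $n_\tau\neq0$. The coefficient of $V_\pm(\tau)$ in the image is $n_\tau$. Hence $\sigma=V_\pm(\tau)$.

Consider the permutation $s=V_+^{-1}V_-$ of $\widehat K_\zeta$. Since $\tau$ occurs in $V_-(\tau)=V_+(s\tau)$, either $s\tau=\tau$ or $s\tau\prec_+\tau$. So the sequence $\tau,s\tau,s^2\tau,\dots$ is eventually constant, and the injectivity of $s$ forces $s\tau=\tau$. Thus $V_+=V_-$, and we call this bijection $V$.

Finally, let $\tau'\neq\tau$ occur in $V(\tau)$. Then \eqref{quadratic} is positive for small $x$ of either sign. If it vanished at $x=0$, then $y$ would be a double root of the nonzero rational quadratic polynomial $R$, and so would be rational. Therefore $h(\tau')>h(\tau)$.
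\end{proof}

The same induction recovers assertion (ii) of Section 2 from (i) and (iii), by a count that appears in \cite[Section 6]{BHY24}. Indeed, (i) and (iii) show that $V$ maps the $K$-types of height at most $r$ onto the tempiric representations of norm at most $r$. By Proposition~\ref{multiplicity}, $m_G$ embeds the free abelian group on the first finite set into that on the second. So $V$ is injective.

We now apply Theorem~\ref{generalvogan} to the groups $L_\nu$ as well as to $G$.

\begin{lem}\label{bottom}
Let $\mu\in\widehat{K_\nu}$ have height $r$ relative to $L_\nu$. The least height of a $K$-type of $H_{\nu,V(\mu)}$ is $r$, and the isotypic components of this height all lie in the subspace $H_{\nu,\mu}$.
\end{lem}

\begin{proof}
By (I2), $\pi^1_{\nu,V(\mu),0}$ is a direct sum of tempiric representations of $G$ of norm $r$. Property (V) for $G$ gives the first assertion. The orthogonal complement of $H_{\nu,\mu}$ is a sum of spaces $H_{\nu,\mu'}$ with $h(\mu')>r$. Each of these embeds in $H_{\nu,V(\mu')}$, whose $K$-types have height at least $h(\mu')$ by the first assertion.
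\end{proof}

The formula below is Afgoustidis's \cite{Afg21} when $G$ is linear, and the last assertion extends \cite[Theorem 3.5]{Sku15}.

\begin{thm}\label{bijection}
Let $G$ be any Lie group with finitely many connected components and reductive Lie algebra. Setting
\[ \Phi\bigl(\Ind_{P_\nu}^GV(\mu)\otimes e^{i\nu}\bigr)=\Ind_{K_\nu\ltimes\LieP}^{G_0}\mu\otimes e^{i\nu},\qquad\nu\in\LieP,\ \mu\in\widehat{K_\nu}, \]
defines a bijection $\Phi:\widehat G_\lambda\to\widehat{G_0}$. The representations $\pi$ and $\Phi(\pi)$ have the same minimal $K$-types, with the same multiplicities. If $\pi|_{G^\circ}=\bigoplus_j\pi_j$ with each $\pi_j$ irreducible, then $\Phi(\pi)|_{G_0^\circ}\cong\bigoplus_j\Phi(\pi_j)$.
\end{thm}

\begin{proof}
By Theorems~\ref{dual} and~\ref{generalvogan}, the equivariance of $V$, and the Mackey machine, both duals are parametrized by the $K$-conjugacy classes of pairs $(\nu,\mu)$. The assertion about minimal $K$-types is Lemma~\ref{bottom}.

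That lemma also shows that $\Phi(\pi)$ is the subrepresentation of $\pi^0_{\nu,V(\mu)}$ generated by the subspace $E$ of least height. Since $E$ is $K$-invariant, it generates the same subspace under $G_0^\circ$. By (I3), we may choose the decomposition $\bigoplus\pi_j$ so that it is also invariant under $G_0^\circ$, each summand being a space $H_{\nu_j,V(\mu_j)}$ for $G^\circ$. The $\pi_j$ are conjugate under $K$, so they have the same least height. Hence $E$ is the sum of their subspaces of least height, and it generates $\bigoplus\Phi(\pi_j)$.
\end{proof}

\section{Analysis of Subquotients using Minimal $K$-types}

Let $K$ be compact, so that only finitely many $K$-types have height below a given bound. For each height $r$, let $p_r\in C^*(K)$ be the sum of the isotypic projections of height $r$. It acts as a multiplier on each of the algebras $C^*(G_0)$, $\Cr(G)$, and $\cC$.

\begin{defn}
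Let $A$ be one of these algebras. Denote by $A_{\leq r}$ and $A_{<r}$ the closed ideals generated by the subspaces $Ap_sA$ with $s\leq r$ and $s<r$, respectively, and put $A_r=A_{\leq r}/A_{<r}$. We write $C_r^0$, $C_r$, and $\cC_r$ for the three resulting subquotients.
\end{defn}

The spectrum of $A_r$ consists of the irreducible representations of $A$ whose minimal $K$-types have height $r$. None of them annihilates $p_r$. So $A_r$ is Morita equivalent to its corner $p_rA_rp_r$, whose irreducible representations are obtained by compressing to the subspace of least height.

The next theorem is the general form of \cite[Theorems 4.9 and 5.4]{Sku15}. For linear groups its topological assertions are proved in \cite{AA21,AC26}.

\begin{thm}\label{subquotients}
Let $K$ be compact. For every height $r$, the maps $\alpha$ and $\beta_t$ induce isomorphisms
\[ p_rC^0_rp_r\overset\cong\longrightarrow p_rC_rp_r,\qquad p_r\cC_rp_r\overset\cong\longrightarrow C([0,1],p_rC_rp_r). \]
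Thus $C_r^0$ and $C_r$ are Morita equivalent, and $\cC_r$ is Morita equivalent to the algebra of sections of a constant field. The spectra of the $C_r$ are open and closed in $\widehat G_\lambda$, and $\Phi$ maps each of them homeomorphically onto the spectrum of $C_r^0$. In particular, $\Phi$ is continuous.
\end{thm}

\begin{proof}
Since $\alpha$ commutes with the multipliers $p_s$, it induces a homomorphism $\alpha_r:p_rC^0_rp_r\to p_rC_rp_r$. Let $\pi$ belong to the spectrum of $C_r$. By Lemma~\ref{bottom}, $\pi\circ\alpha$ is the direct sum of $\Phi(\pi)$ and a representation annihilating $p_r$. So the compression of $\pi$ pulls back under $\alpha_r$ to the compression of $\Phi(\pi)$.

By Theorem~\ref{bijection}, pullback along $\alpha_r$ is therefore a bijection between the spectra of the two corners. It follows that $\alpha_r$ is injective and that its image is a rich subalgebra of $p_rC_rp_r$. All irreducible representations of the latter algebra are finite-dimensional, so $\alpha_r$ is surjective by the Stone-Weierstrass theorem for liminal algebras \cite[11.1]{Dix77}. The induced homeomorphism of spectra is $\Phi$.

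The same argument applies to the homomorphism $\cC\to C([0,1],\Cr(G))$ of Theorem~\ref{embedding}. Indeed, every irreducible representation of either algebra factors through a fiber, and on the fibers the map is either $\alpha$ or an isomorphism $\beta_t$.

If $\pi=\pi_{\nu,V(\mu)}$ has least height $r$, then $r^2=\|V(\mu)\|^2=\pi(\Omega)+|\nu|^2$. The eigenvalue $\pi(\Omega)$ is continuous on the unitary dual of any Lie group (see \cite[Section 3.1]{BHY24}), and $|\nu|$ is continuous by Proposition~\ref{comparison}. Since the heights form a discrete set, $r$ is locally constant on $\widehat G_\lambda$.
\end{proof}

These isomorphisms commute with the individual isotypic projections. They therefore also match the finer subquotients obtained by prescribing the minimal $K$-types, as in \cite{Sku15,Afg19}.

\begin{thm}\label{ktheory}
Let $K$ be compact. For every $r$, the map $C^*(G_0)_{\leq r}\to\Cr(G)_{\leq r}$ induced by $\alpha$ is an isomorphism in $K$-theory. So are $\alpha$ itself and all of the evaluation maps $\cC\to\Cr(G_t)$.
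\end{thm}

\begin{proof}
The inclusion of a full corner is an isomorphism in $K$-theory. By Theorem~\ref{subquotients}, so is each map $C_r^0\to C_r$. The five lemma gives the first assertion. The ideals have dense union, so continuity of $K$-theory gives the assertion about $\alpha$. The rest follows from Theorem~\ref{embedding}.
\end{proof}

The assertion about the evaluation maps is the known Theorem~\ref{ck}. If $G'$ has finite center, then so does the derived group of each $L_\nu^\circ$, and Step 3 in the proof of Theorem~\ref{generalvogan} is never needed. In that case we have verified the Baum-Connes conjecture with trivial coefficients without using Theorem~\ref{ck}. For groups with infinite center our argument depends on it.

We conclude by showing that, for connected groups, the hypothesis of Theorem~\ref{subquotients} cannot be weakened.

\begin{thm}\label{sharp}
Let $G$ be connected, and suppose that the center of $G'$ does not have compact closure. Then $\Phi$ is not continuous.
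\end{thm}

\begin{proof}
The group $K$ is the product of a compact group and a vector group, and the analytic subgroup with Lie algebra $\LieK\cap\LieG'$ does not have compact closure. So there is a homomorphism $\chi:K\to\R$ whose differential is nonzero on $\LieK\cap\LieG'$. Write $d\chi=B(H,\cdot)$ with $H\in\LieK$, and put $\gamma_0=i\,d\chi$. Then $[H,\LieK]=0$ and $[H,\LieP]\neq0$.

Suppose that $\Phi$ is continuous. It maps $\cT(G)$ onto the Hausdorff subspace $\widehat K$ of $\widehat{G_0}$, by $\Phi(V(\tau))=\tau$. Fix $\tau$ and a $K$-type $\tau'$ of $V(\tau)$, and let
\[ U=\{x\in\R\mid\tau'+x\text{ occurs in }V(\tau+x)\}. \]

Let $x_n\to x$ with $x_n\notin U$. Lemma~\ref{limits} gives a tempiric limit of a subsequence of $V(\tau+x_n)$ that contains $\tau+x$ but not $\tau'+x$, and has norm $h(\tau+x)$. By property (V) it is $V(\tau+x)$. Thus $x\notin U$, and $U$ is open.

Let $x_n\to x$ with $x_n\in U$. The same lemma gives a tempiric limit $\pi$ of a subsequence of $V(\tau+x_n)$ that contains $\tau'+x$. Continuity forces $\Phi(\pi)=\tau+x$. Thus $x\in U$, and $U$ is closed.

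Hence $U=\R$, and $h(\tau'+x)\geq h(\tau+x)$ for all $x$. Let $\gamma$ and $\gamma'$ be the highest weights of $\tau$ and $\tau'$. The height of a $K$-type differs from the norm of its highest weight by at most a constant $C$, so
\[ |\gamma'+x\gamma_0|-|\gamma+x\gamma_0|\geq-2C. \]
Letting $x\to\pm\infty$ gives $|\langle\gamma'-\gamma,\gamma_0\rangle|\leq2C|\gamma_0|$. As $\tau'$ was arbitrary, $H$ acts in $V(\tau)$ by a bounded operator.

The elements of $\LieG$ that act by bounded operators form an ideal, on which the operator norm is an $\Ad(G)$-invariant seminorm. Since $[H,\LieP]\neq0$, this ideal contains a noncompact simple ideal. That simple ideal is spanned by nilpotent elements, whose orbits have $0$ in their closure, so the seminorm vanishes on it. Thus $V(\tau)$ is trivial on a nonamenable closed subgroup, which is impossible for a tempered representation.
\end{proof}

For example, the universal cover of $SL(2,\R)$ has $\widehat K=\R$ and, up to scale, $h(\tau)=\max(|\tau|-1,0)$. As $\tau$ increases to $1$, the principal series representations $V(\tau)$ converge to both limits of discrete series $V(1)$ and $V(-1)$, whereas their images under $\Phi$ converge only to $1$.

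\end{document}
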